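\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\sP}{\mathsf P}\newcommand{\sU}{\mathsf U}\newcommand{\sV}{\mathsf V}\newcommand{\sW}{\mathsf W}
\newcommand{\fg}{\mathfrak g}\newcommand{\ff}{\mathfrak f}\newcommand{\fe}{\mathfrak e}
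\newcommand{\su}{\mathfrak{su}}\newcommand{\so}{\mathfrak{so}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\bZ}{\mathbb Z}\newcommand{\one}{\mathbf 1}\newcommand{\cond}{/\!\!/}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\mathrm{Vec}}\newcommand{\sVec}{\mathrm{sVec}}

\begin{document}
\title{Time-Reversal Invariant Chern--Simons Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the gauge algebras and levels for which a Chern--Simons theory with compact gauge group can be time-reversal invariant. To its braided fusion category we attach a list of simple factors, which is unchanged by gauging finite groups and by adding abelian anyons. The only simple factors equivalent to their mirror images are those of $SU(N)_N$, $SO(N)_N$ and $Sp(N)_N$, and one exceptional category, $F_4$ at level $4$. In an invariant theory all other factors occur in mirror pairs, and for a suitable gauge group this condition is also sufficient. For $F_4$ at level $4$ we show that the symmetry is unique, and compute its M\"obius fusion algebra and its anomaly.
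\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation from physics}

This subsection explains where the problem comes from; no proof depends on it.
Orii and Tachikawa \cite{OT} attach to a modular category with an anti-monoidal involution its M\"obius fusion algebra, and prove a non-orientable Verlinde formula. Their input is a category equivalent to its own mirror image. Their examples are pointed categories, products $\cE\boxtimes\overline\cE$, and two categories of rank six. One would like to know which of the theories met in practice supply such an input.

The main source of such theories is Chern--Simons theory. Its action changes sign with the orientation, so a classical time-reversal symmetry needs pairs of gauge fields with opposite levels. The quantum theory can be invariant without such pairs. For torus gauge groups this is completely understood \cite{DG,GM}. For non-abelian groups, examples arise at the fixed points of level--rank duality \cite{ABHS}.

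Geiko and Moore \cite{GM} asked for the general answer, and conjectured that it is the reality of the higher Gauss sums. A computer survey through rank $42$ recently gave counterexamples and suggested a refined criterion for modular data \cite{Atlas}. On the mathematical side, Gannon \cite{Ga} found all automorphisms of the affine fusion rings, and Edie-Michell \cite{EM} the autoequivalences in types $A,B,C,G$. These two results concern one simply connected simple group, while most known examples appear only after dividing by the center or adding abelian gauge fields.

Here we answer the question, for all compact gauge groups at once, in terms of the gauge algebra and the levels.

\subsection{Chern--Simons categories and their reflections}

Let $\overline\cC$ be the braided fusion category $\cC$ with the inverse braiding. A \emph{reflection} of $\cC$ is a braided equivalence $\sP\colon\cC\to\overline\cC$. After composing its tensor structure with the braiding, this is the pair $(\sP,U)$ of \cite[Definition 2.3]{OT}; we do not ask that it be an involution.

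Let $\cC(\fg,k)$ be the modular category of a simple Lie algebra $\fg$ at level $k>0$, and put $\cC(\fg,-k):=\overline{\cC(\fg,k)}$. Two categories are \emph{gauge equivalent} if they are related by a chain of gaugings and ungaugings of finite groups (Section~\ref{sec:gauging}). A \emph{Chern--Simons category of type} $(\fg_i,k_i)_{i=1}^s$ is a category gauge equivalent to
\[
\cW\boxtimes\cC(\fg_1,k_1)\boxtimes\cdots\boxtimes\cC(\fg_s,k_s)
\]
for some weakly integral, for example pointed, braided fusion category $\cW$.

\begin{remark}
This covers every compact gauge group $G$, for bosonic and for spin theories. The torus in $G$ gives a pointed $\cW$. Dividing by a finite central subgroup is an ungauging, and $\pi_0(G)$ is then gauged.
\end{remark}

The few $\cC(\fg,k)$ which are weakly integral can be absorbed in $\cW$. For the others, our first main result is:

\begin{theorem}\label{thm:simple}
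Suppose that $k>0$ and that $\cC(\fg,k)$ is not weakly integral. Some Chern--Simons category of type $(\fg,k)$ has a reflection if and only if $(\fg,k)$ is one of
\[
(\su_N,N)_{N\ge4},\qquad(\fsp_{2n},n)_{n\ge3},\qquad(\so_N,N)_{N\ge5},\qquad(\ff_4,4),
\]
or one of $(\su_2,6)$, $(\su_6,2)$, $(\fsp_{12},1)$, $(\fsp_{10},2)$, $(\su_6,4)$.
\end{theorem}

The last five are forms of $(\so_N,N)$ for $N=3,5,6$, by the low-rank isomorphisms and level--rank duality.

To treat several gauge factors, we attach to each category a multiset of \emph{simple factors}, invariant under gauge equivalence. Let $\cS(\fg,k)$ be the root lattice part of $\cC(\fg,k)$, with its transparent bosons condensed. Usually $\cS(\fg,k)$ is the only simple factor of $\cC(\fg,k)$. With $\cS(\so_3,3):=\cS(\su_2,6)$, consider the list
\begin{equation}\label{eq:list}
\cS(\su_N,N)_{N\ge5},\qquad\cS(\fsp_{2n},n)_{n\ge3},\qquad\cS(\so_N,N)_{N=3\text{ or }N\ge5},\qquad\cC(\ff_4,4).
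\end{equation}

\begin{theorem}\label{thm:main}
The simple factors of a Chern--Simons category depend only on its type. For a given type, the following are equivalent.
\begin{enumerate}
\item[(a)] Some Chern--Simons category of this type has a reflection.
\item[(b)] Some modular or super-modular Chern--Simons category of this type has a reflection.
\item[(c)] The simple factors consist of pairs $\cT,\overline\cT$ and of members of \eqref{eq:list}.
\end{enumerate}
\end{theorem}

Thus, up to finite gauging and weakly integral factors, the invariant theories are the products of a double $\cE\boxtimes\overline\cE$ with members of \eqref{eq:list}. Two further questions are not settled here. We do not decide which of the gauge groups of a type satisfying (c) are invariant; the abelian part, for example, can still obstruct. Nor do we list the coincidences between simple factors of different $(\fg,k)$.

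The last member of \eqref{eq:list} does not come from a fixed point of level--rank duality. Its permutation of simple objects is one of Gannon's fusion ring automorphisms \cite{Ga}. We lift it to the category and apply \cite{OT}:

\begin{theorem}\label{thm:F4}
$\cC(\ff_4,4)$ has exactly one reflection up to isomorphism, and it is a coherent anti-monoidal involution. Its M\"obius fusion algebra is $\mathrm{Mat}_2(\mathbb C)$, and its anomaly indicator $\sigma$ is $-1$.
\end{theorem}

The proof of necessity runs as follows. Let $X\in\cS(\fg,k)$ be the adjoint object. Since $X$ braids non-trivially with every non-invertible object, $X\otimes X$ and $\sP X\otimes\sP X$ must share a non-invertible summand. This forces $\sP X$ into $X^{\otimes4}$, and then $\sP^{-1}X$ into $X\otimes X$, which has only a few summands. Their twists determine the level, and their dimensions exclude the unwanted solutions. No formula for the resolution of simple current fixed points is needed.

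\subsection{Organization of the paper}

Section~\ref{sec:setting} collects the standard facts we use, and Section~\ref{sec:factors} defines the simple factors. Section~\ref{sec:obstruction} excludes everything outside the list. Theorem~\ref{thm:F4} is proved in Section~\ref{sec:F4}. In Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:simple} and~\ref{thm:main} and give two applications.

\section{Setting}\label{sec:setting}

\subsection{Conventions}

A \emph{category} is a pseudo-unitary braided fusion category over $\mathbb C$, with positive dimensions $d_X$ and twists $\theta_X$. Subcategories are fusion subcategories, and \emph{center} means M\"uger center. A category is \emph{modular} or \emph{super-modular} if its center is $\Vect$ or $\sVec$, respectively. We write $U\subset W$ if $U$ is a direct summand of $W$. A reflection preserves dimensions and inverts twists.

A category is \emph{weakly integral} if all $d_X^2$ are integers. Every category has a largest weakly integral subcategory. If the subcategory generated by all $X\otimes X^*$, for simple $X$, is weakly integral, then so is the category.

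A modular category has a central charge $c\in\mathbb Q/8\bZ$. A super-modular category has minimal modular extensions \cite{JFR}, whose central charges agree modulo $1/2$ \cite{LKW}; this defines its $c$ modulo $1/2$.

We use the following description of a connected \'etale algebra $A\in\cC_1\boxtimes\cC_2$ \cite[Theorem 3.6]{DNO}. Let $A_i$ be the part of $A$ lying in $\cC_i$. Then $A$ is the graph of a braid-reversing equivalence between subcategories of the local $A_1$-modules and of the local $A_2$-modules, unique up to isomorphism. For modular $\cC_i$, $A$ is Lagrangian exactly when both subcategories are everything. Conformal extensions of strongly rational vertex operator algebras correspond to such algebras \cite{HKL}.

\subsection{Gauging}\label{sec:gauging}

For a Tannakian subcategory $\cE=\mathrm{Rep}(\Gamma)\subset\cC$, the \emph{condensation} (or ungauging) $\cC\cond\cE$ is the de-equivariantization of the centralizer of $\cE$. Write $F$ for the canonical braided functor from this centralizer to $\cC\cond\cE$. The group $\Gamma$ acts on $\cC\cond\cE$. The stable subcategories correspond to the subcategories between $\cE$ and its centralizer \cite[\S4]{DGNO}. \emph{Gauge equivalence} is the equivalence relation generated by condensation.

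\begin{lemma}\label{lem:K}
Condensing until no non-trivial Tannakian subcategory remains gives a category $\cK(\cC)$ which depends only on the gauge equivalence class of $\cC$.
\end{lemma}

\begin{proof}
For maximal $\cE$, the category $\cC\cond\cE$ does not depend on $\cE$ \cite[Theorem 5.9]{DGNO}. It is a condensation of every other condensation of $\cC$. Now use induction on the dimension.
\end{proof}

\subsection{The categories $\cC(\fg,k)$}

Let $\gamma$ be the highest root, with $(\gamma,\gamma)=2$. Let $\rho$ be the Weyl vector, $h$ the dual Coxeter number, and $\kappa:=k+h$. The simple objects are the dominant weights $\lambda$ with $\lambda_0:=k-(\lambda,\gamma)\ge0$. We call $\lambda_0$ and the Dynkin labels $\lambda_1,\dots,\lambda_r$ the \emph{labels} of $\lambda$. With $C(\lambda):=\frac12(\lambda,\lambda+2\rho)$,
\[
\theta_\lambda=e^{2\pi iC(\lambda)/\kappa},\qquad
d_\lambda=\prod_{\alpha>0}\frac{\sin(\pi(\lambda+\rho,\alpha)/\kappa)}{\sin(\pi(\rho,\alpha)/\kappa)},\qquad
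c(\fg,k)=\frac{k\dim\fg}{\kappa}.
\]
Let $\cB$ be the subcategory of weights in the root lattice. We use four facts.

\smallskip\noindent(F1) \cite{FF} With $e_0$ a root vector for $-\gamma$, the multiplicity of $\lambda+\beta$ in $\mu\otimes\lambda$ is
\[
\dim\{v\in V_\mu\text{ of weight }\beta\mid e_i^{\lambda_i+1}v=0,\ 0\le i\le r\}.
\]
So it is at most the classical multiplicity. Taking $\mu=\gamma$ and $\beta=0$, we see that $\gamma\subset\lambda\otimes\lambda^*$ if and only if $\lambda$ has at least two non-zero labels.

\smallskip\noindent(F2) \cite{NR} The weakly integral cases are: simply laced $\fg$ at level $1$; $\so_N$ at levels $1,2$; and $(\su_2,2)$, $(\su_2,4)$, $(\su_3,3)$, $(\fsp_8,1)$, $(\fe_8,2)$.

\smallskip\noindent(F3) In all other cases, the invertible objects, or \emph{simple currents}, act by symmetries of the affine diagram and form the centralizer of $\cB$.

\smallskip\noindent(F4) \cite[Theorem 1]{Sa} In these cases every subcategory is pointed or contains $\cB$, except for $(\fe_7,2)$.

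\smallskip
The category $\cC(\fe_7,2)$ is the product of a Fibonacci and an Ising category. Its Fibonacci factor has twists $1,e^{4\pi i/5}$, so this factor has no reflection. We call $(\fg,k)$ \emph{ordinary} if it is neither in (F2) nor $(\fe_7,2)$. For ordinary $(\fg,k)$, let $H$ be the group of simple currents in $\cB$ with trivial twist, and put
\[
\cS=\cS(\fg,k):=\cB\cond H,\qquad X:=F(\gamma)\quad(k\ge2).
\]
The center of $\cS$ is $\Vect$ or $\sVec$. Every simple object of $\cS$ is a summand of some $F(\lambda)$ and then has twist $\theta_\lambda$. The object $F(\lambda)$ is simple if and only if $\lambda$ has trivial stabilizer in $H$.

\section{Simple factors}\label{sec:factors}

\subsection{Components}

The following notion imitates the components of a finite group. Related factorizations appear in \cite{DNO,Sc}.

\begin{definition}
A \emph{component} of $\cC$ is a subcategory $\cT$, not weakly integral, each of whose proper subcategories is $\Vect$ or a copy of $\sVec$ central in $\cT$. The \emph{simple factors} of $\cC$ are the components of $\cK(\cC)$, up to braided equivalence and with multiplicity. They form a multiset $\cJ(\cC)$. We call $\cC$ \emph{saturated} if the common centralizer of its components is weakly integral.
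\end{definition}

Clearly $\cJ(\overline\cC)=\overline{\cJ(\cC)}$. Note that a fermion $f$ centralizing a simple object $U$ is never a summand of $U\otimes U^*$, since $\theta_{f\otimes U}=-\theta_U$.

\begin{lemma}\label{lem:scalar}
Let $U,W$ be simple. If $\one$ is the only common simple summand of $U\otimes U^*$ and $W\otimes W^*$, then $U\otimes U^*$ centralizes $W$.
\end{lemma}

\begin{proof}
The hypothesis says that $\End(U\otimes W)$ is one-dimensional. So the double braiding of $U$ with $W$ is a scalar, and that of $U^*$ with $W$ is its inverse.
\end{proof}

\begin{lemma}\label{lem:components}
\begin{enumerate}
\item[(a)] A component $\cT$ either lies in or centralizes any given subcategory $\cD$.
\item[(b)] If $\cC$ is saturated, so is $\cC\cond\cE$, with the same components. Hence $\cJ(\cC)$ consists of the components of $\cC$.
\item[(c)] A product of saturated categories is saturated, and its components are those of the factors.
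\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\cT\not\subset\cD$, then $\cT\cap\cD$ is $\Vect$ or a central $\sVec$. By Lemma~\ref{lem:scalar}, $U\otimes U^*$ centralizes $\cD$ for every simple $U\in\cT$. These objects generate $\cT$, as otherwise $\cT$ would be weakly integral.

(b) By (a), each component centralizes $\cE$, and it meets $\cE$ trivially. So $F$ embeds it fully in $\cC\cond\cE$. Distinct components centralize each other, so their images are distinct. The centralizer of the images is a condensation of a weakly integral category, hence weakly integral. By (a), any further component would lie in it, which is impossible.

(c) follows from (a) in the same way.
\end{proof}

\subsection{The simple factors of $\cC(\fg,k)$}

\begin{proposition}\label{prop:S}
Let $(\fg,k)$ be ordinary.
\begin{enumerate}
\item[(a)] Every weakly integral subcategory of $\cS$ is central.
\item[(b)] $\cS$ is generated by its components, which the dual group $\widehat H$ permutes transitively. If $\cT=\cT(\fg,k)$ is one of them and $m$ is their number, then $\cS\simeq\cK(\cT^{\boxtimes m})$. In particular $\cS$ has a reflection if and only if $\cT$ does.
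\item[(c)] $\cC(\fg,k)\cond H\simeq\check\cS\boxtimes\cP$, where $\cP$ is pointed and modular, and $\check\cS$ is $\cS$ or a minimal modular extension of $\cS$. This category is saturated, with the same components as $\cS$.
\item[(d)] $\cS$ is gauge equivalent to $\cW\boxtimes\cC(\fg,k)$ for a pointed $\cW$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F3) and (F4), every proper $\widehat H$-stable subcategory of $\cS$ is central. The largest weakly integral subcategory is stable and proper, which gives (a).

By (a), a minimal subcategory $\cT$ which is not weakly integral is a component. Its translates generate a stable non-central subcategory, which must be $\cS$. Any other component would centralize them, so there is none. The translates centralize each other, and each meets the subcategory generated by the others inside the center. Hence $\cS$ is obtained from $\cT^{\boxtimes m}$ by the condensation which identifies the central fermions, if there are any. By (a), $\cS$ has no non-trivial Tannakian subcategory. This proves (b).

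The centralizer of $\cS$ in the modular category $\cC(\fg,k)\cond H$ is pointed by (F3), and has the same center as $\cS$. So it is $\cP$ or $\sVec\boxtimes\cP$, with $\cP$ modular \cite[Appendix A]{DGNO}. Splitting off $\cP$ gives (c).

For (d), multiply by $\overline\cP$ and condense the diagonal. If $\cS$ is super-modular, also multiply by $\sVec$ and condense the product of the two fermions.
\end{proof}

\begin{corollary}\label{cor:J}
The simple factors of a Chern--Simons category are those of its $\cC(\fg_i,k_i)$ taken together. An ordinary $(\fg,k)$ contributes $m$ copies of $\cT(\fg,k)$, the pair $(\fe_7,2)$ contributes a Fibonacci category, and the pairs in {\rm(F2)} contribute nothing.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:S}(c) with Lemmas~\ref{lem:K} and~\ref{lem:components}.
\end{proof}

The next lemma is the main tool of the paper.

\begin{lemma}\label{lem:common}
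Let $(\fg,k)$ be ordinary with $k\ge3$, and suppose that $X$ is simple. For every non-invertible simple $W\in\cS$, the objects $X\otimes X$ and $W\otimes W^*$ have a common non-invertible simple summand.
\end{lemma}

\begin{proof}
Invertible objects of $\cS$ are central, so $\one$ is the only invertible summand of $X\otimes X$. If the claim fails, $X\otimes X$ centralizes $W$ by Lemma~\ref{lem:scalar}. But $X\subset X\otimes X$ by (F1), and $X$ generates $\cS$ by (F4). So $W$ is central, a contradiction.
\end{proof}

We shall need to know that fixed points of $H$ are far from the origin. For classical $\fg$, let $\lambda^1,\lambda^2,\dots$ be the usual coordinates of $\lambda$, with sum zero for $\su_N$, and put $|\lambda|:=\sum|\lambda^i|$. A highest weight of $\fg^{\otimes j}$ has $\lambda_0\ge k-2j$. For classical $\fg$ it has $|\lambda|\le2j$, and for $\so_N$ also $\lambda^1\le j$.

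\begin{lemma}\label{lem:fixed}
Let $\lambda$ be fixed by a non-trivial simple current.
\begin{enumerate}
\item[(a)] For $\su_N$, $\gcd(N,k)>1$ and $|\lambda|\ge\frac29Nk$.
\item[(b)] For $\fsp_{2n}$, $|\lambda|=nk/2$.
\item[(c)] For $\so_N$, either $\lambda^1=k/2$, or $N$ is even and $|\lambda|\ge Nk/8$.
\item[(d)] For $\fe_6$, $\lambda_0\le k/3$. For $\fe_7$, $\lambda_0\le k/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the current has order $s$, the labels have period $N/s$ and each period sums to $k/s$. So $s$ divides $N$ and $k$, and $\lambda^i-\lambda^{i+N/s}=k/s$. The coordinates form $N/s$ arithmetic progressions of length $s$. Each contributes at least $\lfloor s^2/4\rfloor k/s$ to $|\lambda|$, and $\lfloor s^2/4\rfloor\ge2s^2/9$.

(b) Here $\lambda^i+\lambda^{n+1-i}=k$.

(c) The vector current replaces $\lambda^1$ by $k-\lambda^1$. A weight fixed by a spinor current of $\so_{2n}$ has $|\lambda^i|+|\lambda^{n+1-i}|\ge k/2$.

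(d) Three, respectively two, of the labels equal $\lambda_0$.
\end{proof}

\begin{lemma}\label{lem:m1}
Each category in \eqref{eq:list} is its own only component.
\end{lemma}

\begin{proof}
If $H$ is trivial, this is Proposition~\ref{prop:S}(b). Otherwise, by Lemma~\ref{lem:fixed}, every highest weight of $\fg\otimes\fg$ has trivial stabilizer in $H$. So every simple summand of $X\otimes X$ is $\widehat H$-invariant. By Lemma~\ref{lem:common}, a component contains a non-invertible one. Distinct components share only invertible objects, so this component is stable and $m=1$.
\end{proof}

\subsection{Level--rank duality}

We put $\cC(\so_3,k):=\cC(\su_2,2k)$ and $\cC(\so_4,k):=\cC(\su_2,k)^{\boxtimes2}$.

\begin{proposition}\label{prop:LR}
In each of the following pairs, the simple factors of one category are the mirror images of those of the other:
\begin{itemize}
\item $\cC(\su_N,k)$ and $\cC(\su_k,N)$, for $N,k\ge2$;
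\item $\cC(\fsp_{2n},k)$ and $\cC(\fsp_{2k},n)$, for $n,k\ge1$;
\item $\cC(\so_N,k)$ and $\cC(\so_k,N)$, for $N\ge5$ and $k\ge3$.
\end{itemize}
\end{proposition}

\begin{proof}
In the first two cases the root lattice parts are braid-reversing equivalent \cite{OS,ORS}.

In the third case, the conformal embedding into $\so_{Nk}$ at level $1$ gives an \'etale algebra $A$ in the product of the two categories. By the branching rules \cite{Ha,JL}, its parts $A_1,A_2$ are sums of simple currents. So $A$ gives a braid-reversing equivalence between subcategories $\cD_1,\cD_2$ of the corresponding condensations.

The weight one space is $\Lambda^2(\mathbb C^N\otimes\mathbb C^k)$. It shows that $\cD_i$ contains the image of each adjoint object; these images are simple, since no non-trivial simple current fixes $\gamma$ here. Thus $\cD_i$ contains the image of $\cB$, by (F4). After we condense the image of $H$, it becomes a subcategory of a saturated category, containing all its components. So $\cD_i$ has the same simple factors as the $i$-th category.
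\end{proof}

\section{Obstructions to a reflection}\label{sec:obstruction}

Throughout this section $(\fg,k)$ is ordinary, $\sP$ is a reflection of $\cS$, and $Y:=\sP X$.

\subsection{The central charge and the adjoint square}

\begin{lemma}\label{lem:c}
We have
\begin{equation}\label{eq:div}
\kappa\mid4h\dim\fg .
\end{equation}
If $\cS$ is modular, then $c(\cS)=c(\fg,k)-c(\cP)$ is divisible by $4$.
\end{lemma}

\begin{proof}
The reflection gives $2c(\cS)\equiv0$, modulo $8$ in the modular case and modulo $1/2$ in the other. Condensation preserves the central charge, and $c(\cP)$ is an integer. So Proposition~\ref{prop:S}(c) gives $4c(\fg,k)\in\bZ$. Finally, $c(\fg,k)=\dim\fg-h\dim\fg/\kappa$.
\end{proof}

\begin{lemma}\label{lem:su2}
If $\fg=\su_2$, then $k=6$.
\end{lemma}

\begin{proof}
By \eqref{eq:div} and (F2), $k\in\{6,10,22\}$, and $H$ is trivial. The object of spin $j$ has $C=j(j+1)$. For $k=10$, the values of $C$ modulo $12$ are $0,2,6,8$, so no object has twist $\theta_X^{-1}$. For $k=22$, Lemma~\ref{lem:common} with $W=Y$ would give $24\mid C+C'$ for some $C,C'\in\{2,6\}$.
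\end{proof}

The rest of the section proves:

\begin{theorem}\label{thm:nogo}
Suppose that $\fg$ is exceptional, or that $(\fg,k)$ is $(\su_N,k)$ with $3\le N<k$, $(\fsp_{2n},k)$ with $2\le n<k$, or $(\so_N,k)$ with $7\le N<k$. Then $(\fg,k)$ is $(\su_4,6)$, $(\fsp_4,5)$ or $(\ff_4,4)$.
\end{theorem}

We assume that it is none of these three and derive a contradiction. By \eqref{eq:div} and the hypotheses, $k\ge3$.

Recall the classical decomposition of $\fg\otimes\fg$. It contains $\gamma$, with $C=h$, and $2\gamma$, with $C=2h+2$. The complement of $\fg$ in $\Lambda^2\fg$ has $C=2h$. It is irreducible, except for $\su_N$, where it is the sum of two dual modules. The remaining non-trivial highest weights are as follows.
\[
\begin{array}{c|c|c|l}
\fg&h&4h\dim\fg&\text{remaining summands and their }C\\\hline
\su_N&N&4N(N^2-1)&(1,1,0,\dots,0,-1,-1):\ 2N-2\quad(N\ge4)\\
\fsp_{2n}&n+1&4n(n+1)(2n+1)&(1,1):\ n,\qquad(2,2):\ 2n+1\\
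\so_N&N-2&2N(N-1)(N-2)&(2):\ N,\qquad\Lambda^4\mathbb C^N:\ 2N-8\\
\fg_2&4&2^5\cdot7&14/3\\
\ff_4&9&2^4\cdot3^2\cdot13&13\\
\fe_6&12&2^5\cdot3^2\cdot13&18\\
\fe_7&18&2^3\cdot3^2\cdot7\cdot19&28\\
\fe_8&30&2^6\cdot3\cdot5\cdot31&48
\end{array}
\]
For $\fsp_{2n}$ we write $\tilde X$ for the image of $(1,1)$. If $\kappa=2n+2$, no summand of $X\otimes X$ has $C\equiv-n$ modulo $\kappa$. Therefore
\begin{equation}\label{eq:sp}
\tilde X\not\subset Y\otimes Y\qquad\text{for }(\fg,k)=(\fsp_{2n},n+1).
\end{equation}

We also note a consequence of (F1). Suppose that $\fg$ is simply laced and that no label of $\lambda$ equals $1$. Let $\fg_\lambda$ be the subalgebra generated by the $\mathfrak{sl}_2$'s of the nodes with $\lambda_i=0$. Since $e_i^3=0$ on $\fg$,
\begin{equation}\label{eq:count}
\text{length of }\gamma\otimes\lambda\;=\;\text{length of }\fg\text{ as a }\fg_\lambda\text{-module}.
\end{equation}

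\subsection{The mirror image of the adjoint object}

Call $\lambda$ \emph{good} if it has trivial stabilizer in $H$ and at least two non-zero labels. Then $F(\lambda)$ is simple, and $X\subset F(\lambda)\otimes F(\lambda)^*$ by (F1).

\begin{proposition}\label{prop:square}
$\sP^{-1}X=F(\lambda)$ for a non-zero highest weight $\lambda$ of $\fg\otimes\fg$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that every highest weight of $\fg^{\otimes4}$ allowed at level $k$ is good or is a simple current. By Lemma~\ref{lem:common}, $X\otimes X$ and $Y\otimes Y$ have a common non-invertible summand $Z$. Then $\sP^{-1}Z\subset X\otimes X$ is the image of a good weight, so
\[
X\subset\sP^{-1}Z\otimes(\sP^{-1}Z)^*.
\]
Applying $\sP$ gives $Y\subset Z\otimes Z^*\subset X^{\otimes4}$. Hence $Y$ is also the image of a good weight, and $X\subset Y\otimes Y$. Applying $\sP^{-1}$ gives $\sP^{-1}X\subset X\otimes X$, as required.

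\smallskip\emph{Step 2.} We find the cases not covered by Step 1. For $\su_N$, a weight with a single non-zero label is a simple current. For the other algebras, $k\ge9$ gives $\lambda_0>0$ on $\fg^{\otimes4}$. The group $H$ is trivial for $\fe_6$ unless $3\mid k$, and for $\fe_7$ unless $4\mid k$. So by Lemma~\ref{lem:fixed}, Step 1 applies except possibly for:
\begin{itemize}
\item $\su_N$ with $Nk\le36$ and $\gcd(N,k)>1$;
\item the other algebras with $k\le8$;
\item $\fe_6$ with $k=9,12$, and $\fe_7$ with $k=12,16$.
\end{itemize}
Condition \eqref{eq:div} leaves twenty of these pairs. In the following fifteen, $\cS$ is modular and $c(\cS)$ is not divisible by $4$, contrary to Lemma~\ref{lem:c}.
\[
\begin{array}{c|ccccccc}
(\fg,k)&(\su_3,9)&(\su_4,8)&(\fsp_6,4)&(\fsp_6,8)&(\fsp_8,5)&(\fsp_8,7)&(\fsp_{14},8)\\\hline
c(\cS)&6&10&21/2&14&18&21&105/2
\end{array}
\]
\[
\begin{array}{c|cccccccc}
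(\fg,k)&(\fg_2,3)&(\fg_2,4)&(\ff_4,3)&(\ff_4,7)&(\fe_6,4)&(\fe_6,6)&(\fe_6,12)&(\fe_7,3)\\\hline
c(\cS)&6&7&13&91/4&27/2&26&39&18
\end{array}
\]
Here $\cP$ is trivial, except that $c(\cP)=6$ for $(\fe_6,4)$ and $c(\cP)=1$ for $(\fe_7,3)$.

\smallskip\emph{Step 3.} The other five pairs are $(\fsp_4,3)$, $(\fsp_4,7)$, $(\fsp_{10},6)$, $(\fsp_{12},7)$ and $(\fe_7,6)$. In each, $H$ is trivial, so $Y$ is a weight in the root lattice. If $Y$ has two non-zero labels, we conclude as in Step 1. Suppose that it has only one.

For $\fsp_{2n}$, this means $Y=k\Lambda_i$ with $0<i<n$. For $n=2$ and odd $k$, this weight is not in the root lattice. For $n=5,6$, let $V$ be the vector object. Then $V\otimes Y$ has two summands, obtained by adding or removing a box. As $V\otimes V=\one\oplus X\oplus\tilde X$ and $X\not\subset Y\otimes Y$, we get $\tilde X\subset Y\otimes Y$. This contradicts \eqref{eq:sp}.

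For $(\fe_7,6)$, the five summands of $X\otimes X$ have $C\equiv0,18,14,12,4$ modulo $24$. Those of $Y\otimes Y$ have the opposite values. So
\[
\dim\End(X\otimes Y)=\dim\Hom(X\otimes X,Y\otimes Y)\le2.
\]
In Bourbaki's numbering, $Y$ is $3\Lambda_1$, $3\Lambda_6$, $2\Lambda_3$ or $2\Lambda_5$. Thus $\fg_Y$ is a proper subalgebra with two simple ideals, and $X\otimes Y$ has length at least $3$ by \eqref{eq:count}. This is a contradiction.
\end{proof}

\subsection{Comparing twists and dimensions}

\begin{lemma}\label{lem:dim}
We have $d_\gamma\le\dim\fg$, and
\[
d_\lambda\ge\Bigl(1-\frac{\pi^2h\,C(\lambda)}{3\kappa^2}\Bigr)\dim V_\lambda .
\]
\end{lemma}

\begin{proof}
We have $d_\lambda=\sum_\mu\cos(2\pi(\mu,\rho)/\kappa)$, summed over the weights of $V_\lambda$. Moreover
\[
\sum_\mu(\mu,\rho)^2=\frac{2C(\lambda)\dim V_\lambda}{\dim\fg}(\rho,\rho),\qquad(\rho,\rho)=\frac{h\dim\fg}{12}.
\]
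Now use $1-x^2/2\le\cos x\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
For $\lambda$ as in Proposition~\ref{prop:square},
\[
d_\lambda=d_\gamma,\qquad\kappa\mid h+C(\lambda),\qquad h+C(\lambda)\le3h+2.
\]
By the proof of that proposition, $k\ge9$ if $\fg$ is exceptional.

Suppose first that $\kappa\ne h+C(\lambda)$, so that $2\kappa\le3h+2$. In the classical cases this is impossible, since $\kappa\ge2h$ and $h\ge3$. In the exceptional cases it leaves $\kappa=27,28$ for $\fe_7$ and $\kappa=39,45,46$ for $\fe_8$. Only $(\fe_7,10)$, with $\lambda=2\gamma$, satisfies \eqref{eq:div}. There $H$ is trivial, and $X\otimes X$ and $\lambda\otimes\lambda=\sP^{-1}(X\otimes X)$ are multiplicity-free of length $5$. Hence $\dim\End(X\otimes\lambda)\le5$. But $\fg_\lambda=\so_{12}$ and $\fe_7=\mathbf{66}\oplus2\cdot\mathbf{32}\oplus3\cdot\mathbf 1$, so $X\otimes\lambda$ has length $6$ by \eqref{eq:count}.

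So $\kappa=h+C(\lambda)$, and we go through the possible $\lambda$.

\smallskip\emph{Case $\lambda=\gamma$.} Here $Y=X$ and $k=h$, so $\fg$ is $\fsp_{2n}$, $\ff_4$ or $\fe_{6,7,8}$. For $\fsp_{2n}$ we have $\tilde X\subset X\otimes X$, contrary to \eqref{eq:sp}. For the others, $\sP F(2\gamma)$ is a summand of $X\otimes X$ with $C\equiv-2$ modulo $2h$. The table shows that there is none.

\smallskip\emph{Case $\lambda=2\gamma$.} Here $\kappa=3h+2$. For $h=3$, $\kappa=11$ violates \eqref{eq:div}. For $h\ge4$, every positive root satisfies
\[
(\gamma+\rho,\alpha)\le(2\gamma+\rho,\alpha)\le h+3\le\kappa/2,
\]
and the first inequality is strict for $\alpha=\gamma$. The product formula gives $d_{2\gamma}>d_\gamma$.

\smallskip\emph{Case $\lambda\subset\Lambda^2\fg$, $\lambda\ne\gamma$.} Here $\kappa=3h$, and Lemma~\ref{lem:dim} gives
\[
d_\lambda\ge(1-2\pi^2/27)\dim V_\lambda>\tfrac14\dim V_\lambda .
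\]
Now $\dim V_\lambda$ is $\frac12\dim\fg\,(\dim\fg-3)$, or half of this for $\su_N$. So $d_\lambda>\dim\fg\ge d_\gamma$ unless $\fg$ is $\su_3$, $\fsp_4$ or $\su_4$. For the first two, $\kappa=9$ violates \eqref{eq:div}. The pair $(\su_4,8)$ was excluded in Step 2 above.

\smallskip\emph{The remaining summands.} For exceptional $\fg$, $h+C(\lambda)$ is $26/3$, $22$, $30$, $46$ or $78$, and \eqref{eq:div} fails.

For $\su_N$, $\kappa=3N-2$. Multiplying \eqref{eq:div} by $27$ and reducing gives $\kappa\mid40$. So $(N,k)$ is $(4,6)$, which we have set aside, or $(14,26)$. In the latter case $\dim V_\lambda=8085$, and $d_\lambda\ge(1-\pi^2/12)\,8085>195=\dim\fg$.

For $\fsp_{2n}$, the weight $(1,1)$ gives $k=n$, which is outside our range. The weight $(2,2)$ gives $\kappa=3n+2$. Then \eqref{eq:div} gives $\kappa\mid8$, which is the pair $(\fsp_4,5)$.

For $\so_N$, the weight $(2)$ gives $k=N$, again outside our range. The summand $\Lambda^4\mathbb C^N$ gives $\kappa=3N-10$, so $N\ge9$ because $k>N$. With $q=e^{\pi i/\kappa}$, the quantum dimension of $\Lambda^j\mathbb C^N$ is
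\[
\binom{N-1}{j}_q+\binom{N-1}{j-1}_q .
\]
The quantum integers $[a]$ increase for $a\le N-1\le\kappa/2$. So these binomials increase for $j\le4$, and $d_\lambda>d_\gamma$.
\end{proof}

\section{$F_4$ at level four}\label{sec:F4}

Let $\cC:=\cC(\ff_4,4)$, with $\kappa=13$ and $c=16$. Its sixteen simple objects are self-dual. In Bourbaki's numbering they are:
\[
\begin{array}{c|cccccccc}
\lambda&0&\Lambda_4&\Lambda_1&\Lambda_3&2\Lambda_4&\Lambda_1{+}\Lambda_4&\Lambda_2&\Lambda_3{+}\Lambda_4\\\hline
C&0&6&9&12&13&16&18&39/2
\end{array}
\]
\[
\begin{array}{c|cccccccc}
\lambda&2\Lambda_1&3\Lambda_4&\Lambda_1{+}\Lambda_3&\Lambda_1{+}2\Lambda_4&\Lambda_2{+}\Lambda_4&2\Lambda_3&\Lambda_3{+}2\Lambda_4&4\Lambda_4\\\hline
C&20&21&23&24&26&27&28&30
\end{array}
\]
Each non-trivial $13$th root of unity is the twist of exactly one object. For the four other objects, the Kac--Peterson formula gives, to four decimals,
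\begin{equation}\label{eq:four}
\begin{array}{c|cccc}
\lambda&0&2\Lambda_4&\Lambda_2+\Lambda_4&\Lambda_3+\Lambda_4\\\hline
\theta_\lambda&1&1&1&-1\\
S_{\one,\lambda}&0.0116&0.2134&0.2982&0.5000
\end{array}
\end{equation}
So all reflections of $\cC$ induce the same permutation, and it fixes exactly these four objects.

\subsection{A permutation orbifold}

Write $L(\fg,k)$ for the simple affine vertex operator algebra. Let $\sW:=L(\ff_4,2)^{\otimes2}$, and let $\sU\subset\sW$ be the subalgebra fixed by the exchange of the factors. It is strongly rational \cite{CM}, and its weight one space is the diagonal $\ff_4$, at level $4$. Its module category $\cU$ is a $\bZ/2$-gauging of $\cT\boxtimes\cT$, where $\cT:=\cC(\ff_4,2)$ \cite{Mc}.

The objects of $\cT$ have $C=0,6,9,12,13$, with $\kappa=11$ and $c=104/11$. So the untwisted $\sU$-modules have weights in $\frac1{11}\bZ$. By \cite{BDM}, the twisted $\sW$-modules are labeled by the objects of $\cT$ and have lowest weights
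\[
\frac{C}{22}+\frac c{16}=\frac{C+13}{22}.
\]
Each splits into two $\sU$-modules whose weights differ by $1/2$ modulo $1$. For $C=0$ the lowest weight space is one-dimensional.

\begin{lemma}\label{lem:U}
$\cU\simeq\overline{\cC(\so_9,4)}$.
\end{lemma}

\begin{proof}
We first show that $\cT\simeq\cS(\su_2,9)$. There is a holomorphic vertex operator algebra of central charge $24$ extending $L(\su_9,2)\otimes L(\ff_4,2)$ \cite{MS}. By level--rank duality, $\cC(\su_9,2)$ is the product of $\overline{\cS(\su_2,9)}$ with a cyclic pointed category of order $9$, which is Witt trivial. So $\cT$ and $\cS(\su_2,9)$ are Witt equivalent. Neither has a non-trivial simple object of twist $1$, so both are completely anisotropic. They are therefore equivalent \cite[Theorem 5.13]{DMNO}.

By Proposition~\ref{prop:LR}, $\cC(\so_9,4)$ has two simple factors, both $\overline\cT$. Its simple current lies in $H$. By Proposition~\ref{prop:S}, $\overline{\cC(\so_9,4)}$ is thus a gauging of $\cT\boxtimes\cT$ by an involution which exchanges the factors. Such an involution is conjugate to the standard exchange.

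As $\cT$ has no non-trivial invertible objects, the gaugings of this involution form a torsor over $H^3(\bZ/2,\mathbb C^\times)=\bZ/2$ \cite{ENO}. Passing from one to the other multiplies the twists in the twisted sector by $\pm i$ \cite{BBCW}. In both $\cU$ and $\cC(\so_9,4)$ all twists are $22$nd roots of unity, so the two gaugings agree.
\end{proof}

\subsection{Existence and uniqueness}

By Lemma~\ref{lem:U} there is a holomorphic vertex operator algebra
\begin{equation}\label{eq:V}
\sV=\bigoplus_\mu\mathsf M_\mu\otimes L(\mu),\qquad c=\frac{208}{11}+\frac{144}{11}=32 .
\end{equation}
Here $L(\mu)$ runs over the simple $L(\so_9,4)$-modules, $\mathsf M_\mu$ runs over the simple $\sU$-modules, and $\mathsf M_0=\sU$.

\begin{proposition}\label{prop:exists}
$\cC$ has a reflection.
\end{proposition}

\begin{proof}
We compute $\sV_1$. The lowest weights of $\sU$-modules strictly between $0$ and $1$ are $6/11$, $9/11$, $13/22$ and $19/22$. To reach total weight $1$, they need $C(\mu)=5$, $2$, $9/2$ and $3/2$. For $\so_9$ the non-zero values of $C$ are $4$, then $9/2$ for the spinor $\mathbf{16}$, and otherwise at least $7$. Only one simple $\sU$-module has weights congruent to $13/22$ modulo $1$, namely the one of lowest weight $13/22$. So this module is the partner of the spinor, and
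\[
\sV_1=\ff_4\oplus\so_9\oplus\mathbf{16},
\]
where $\ff_4$ commutes with $\so_9\oplus\mathbf{16}$.

The Lie algebra $\sV_1$ is reductive and acts integrably \cite{DM1,DM2}. So the ideal $\ff':=\so_9\oplus\mathbf{16}$ is simple of dimension $52$, that is, of type $F_4$. The subalgebra $\so_9$ has index one in it, so $\ff'$ has level $4$.

Thus $\sV\supset L\otimes L'$, where $L$ and $L'$ are copies of $L(\ff_4,4)$. Both $\sV$ and $L\otimes L'$ have central charge $32$. By modularity, the ratio of their characters stays bounded as $q\to1$. Hence the commutant of $L\otimes L'$ is finite-dimensional, so it is trivial and the inclusion is conformal. Therefore $\sV$ is a Lagrangian algebra $A$ in $\cC\boxtimes\cC$.

Its part $A_1$ is the commutant of $L'$, which lies in the commutant $\sU$ of $\so_9$. A non-trivial summand of $A_1$ would be $2\Lambda_4$, of weight $1$, or $\Lambda_2+\Lambda_4$, of weight $2$. Neither occurs, since $\sU_1=\ff_4$ and every constituent of $\sU_2$ occurs in $\ff_4\otimes\ff_4$. So $A_1=\one$, and $\overline\cC$ is equivalent to the category of local $A_2$-modules. Comparing dimensions gives $A_2=\one$.
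\end{proof}

\begin{proposition}\label{prop:unique}
Any two reflections of $\cC$ are isomorphic.
\end{proposition}

\begin{proof}
A second reflection gives a holomorphic extension $\tilde\sV$ of $L\otimes L'$. It induces the same permutation, so $\tilde\sV\cong\sV$ as modules. In particular $\tilde\sV$ decomposes as in \eqref{eq:V}, where we now regard the $\mathsf M_\mu$ only as graded $L$-modules.

Let $\tau$ be the inner involution given by the center of $\mathrm{Spin}(9)$, and let $J$ be the simple current of $\so_9$. The $\tau$-twisted module of $\tilde\sV$ is $\bigoplus_\mu\mathsf M_\mu\otimes L(J\mu)$ \cite{Li}. Its weights are positive and lie in $\frac12\bZ$, and they are integral exactly for non-spinorial $\mu$. So the orbifold $\tilde\sV^{\mathrm{orb}}$ exists, and it has an involution with fixed subalgebra $\tilde\sV^\tau$ \cite{EMS}.

By the count in the previous proof, the only new vectors of weight one lie in $\mathsf M_J\otimes L(0)$. Since $\sW=\sU\oplus\mathsf M_J$, they form an adjoint module of $\ff_4$. So the centralizer of $\so_9$ in $\tilde\sV^{\mathrm{orb}}_1$ is reductive, and as an $\ff_4$-module it is the sum of two adjoint modules. No simple Lie algebra has dimension $104$. Hence this centralizer is $\ff_4\oplus\ff_4$, the involution exchanges the two ideals, and both have level $2$.

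It follows that $\tilde\sV$ contains a copy of $\sU$ which extends $L$ and commutes with $\so_9$. Comparing characters, it is the full commutant. So $\tilde\sV$ is given by an equivalence as in Lemma~\ref{lem:U}. That equivalence is unique, because $\cC(\so_9,4)$ has no non-trivial braided autoequivalence \cite{EM}. We obtain an isomorphism $\tilde\sV\cong\sV$ which is the identity on $L$. All automorphisms of $\ff'$ are inner, so we can make it the identity on $L'$ as well. The two Lagrangian algebras, and hence the two reflections, are isomorphic.
\end{proof}

\subsection{The M\"obius fusion algebra}

\begin{proof}[Proof of Theorem~\ref{thm:F4}]
By Proposition~\ref{prop:unique}, every braided autoequivalence of $\cC$ is isomorphic to the identity. So there is a monoidal isomorphism $\beta\colon\mathrm{id}\Rightarrow\sP^2$. As $\cC$ has no non-trivial invertible objects, $\beta$ is unique and coherent \cite[Propositions 4.10 and 4.12]{OT}.

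We now use \cite[Theorems 1.4 and 4.20]{OT}. There are signs $\eta_\lambda$ on the four fixed objects, with $\eta_0=1$, such that the numbers $M_Z=\sum_\lambda S_{Z,\lambda}\eta_\lambda$ are non-negative integers. The M\"obius fusion algebra is $\bigoplus_Z\mathrm{Mat}_{M_Z}(\mathbb C)$, and it has dimension $4$. Since $c=16$, every $Z$ with $M_Z\neq0$ has twist
\[
\sigma=\sum_\lambda\eta_\lambda S_{\one,\lambda}\theta_\lambda=\pm1 .
\]
By \eqref{eq:four}, $M_\one$ is a non-negative integer only for $\eta=(1,-1,-1,1)$. This gives $\sigma=-1$. The only object of twist $-1$ is $Z=\Lambda_3+\Lambda_4$, so $M_Z=2$ and all other multiplicities vanish.
\end{proof}

\begin{remark}
The sign $\sigma$ is the indicator of Wang and Levin \cite{WL}. By uniqueness, no other choice of the symmetry can change it. So the time-reversal symmetry of $(F_4)_4$ is necessarily anomalous.
\end{remark}

\section{The classification and two examples}\label{sec:proofs}

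\subsection{Proofs of the main theorems}

\begin{proposition}\label{prop:list}
For ordinary $(\fg,k)$, the category $\cT(\fg,k)$ has a reflection if and only if $(\fg,k)$ is listed in Theorem~\ref{thm:simple}. The resulting categories are those of \eqref{eq:list}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:LR} and the low-rank isomorphisms, each classical case reduces to one of
\[
(\su_N,k),\ 2\le N\le k;\qquad(\fsp_{2n},k),\ 2\le n\le k;\qquad(\so_N,k),\ 7\le N\le k.
\]
By Proposition~\ref{prop:S}(b), Lemma~\ref{lem:su2} and Theorem~\ref{thm:nogo}, a reflection can exist only on the diagonal $k=N$ or $k=n$, and for $(\su_2,6)$, $(\su_4,6)$, $(\fsp_4,5)$ and $(\ff_4,4)$.

On the diagonal it exists by Proposition~\ref{prop:LR}. This also covers $(\su_4,6)=(\so_6,6)$ and $(\fsp_4,5)=(\so_5,5)$. The pair $(\su_4,4)=(\so_6,4)$ has two simple factors $\overline{\cS(\su_2,6)}$, so $\cS(\su_2,6)$ has a reflection too. The last case is Proposition~\ref{prop:exists}.

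Undoing the reduction adds exactly $(\su_6,2)$, $(\fsp_{12},1)$, $(\fsp_{10},2)$ and $(\su_6,4)$. The final claim follows from Lemma~\ref{lem:m1}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:simple}]
The first claim of Theorem~\ref{thm:main} is Corollary~\ref{cor:J}, and (b) trivially implies (a).

If $\cC$ has a reflection, then $\cJ(\cC)=\overline{\cJ(\cC)}$. So each simple factor without a reflection occurs as often as its mirror image. The others belong to \eqref{eq:list} by Proposition~\ref{prop:list}. Thus (a) implies (c).

Assume (c). Let $\cW_0$ be the product of the weakly integral $\cC(\fg_i,k_i)$ and of the Ising factors of any $\cC(\fe_7,\pm2)$. Let $\cD$ be the product of $\cW_0\boxtimes\overline{\cW_0}$ with all the simple factors. By Proposition~\ref{prop:S}(b) and (d), $\cD$ is a Chern--Simons category of the given type, and by (c) it has a reflection. So does $\cK(\cD)$. The center of $\cK(\cD)$ has no non-trivial Tannakian subcategory, so it is $\Vect$ or $\sVec$. This proves (b).

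For a single gauge factor all simple factors are equivalent, so Theorem~\ref{thm:simple} follows from Proposition~\ref{prop:list}.
\end{proof}

\subsection{Central charge one quarter}

Put $c(\fg,-k):=-c(\fg,k)$.

\begin{corollary}
Suppose that a Chern--Simons category of type $(\fg_i,k_i)$ has a reflection, and that $\sum_ic(\fg_i,k_i)\notin\frac12\bZ$. Then some $(\fg_i,|k_i|)$ is $(\so_N,N)$ with $N\ge5$ odd, or one of $(\su_2,6)$, $(\su_6,2)$, $(\fsp_{12},1)$, $(\fsp_{10},2)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:S} and (F2), $c(\fg_i,k_i)$ is congruent modulo $1/2$ to the sum of the central charges of its simple factors. Factors without a reflection cancel in pairs. So some gauge factor listed in Theorem~\ref{thm:simple} has $c\notin\frac12\bZ$. The three families have $c=(N^2-1)/2$, $n^2$ and $N^2/4$, and $(\ff_4,4)$ has $c=16$. The five further pairs have $c=9/4$, $35/4$, $39/4$, $55/4$ and $14$.
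\end{proof}

\begin{remark}
The gapped symmetric surfaces of a topological superconductor with odd index in $\bZ/16$ are expected to have $c\equiv1/4$ modulo $1/2$. So any Chern--Simons description of such a surface must contain $\so_N$ at level $\pm N$ for an odd $N$, or one of its dual forms.
\end{remark}

\subsection{Real Gauss sums without a reflection}

The conjecture of \cite{GM} was disproved in \cite{Atlas}. Theorem~\ref{thm:simple} gives a counterexample which no change of the abelian or finite part of the gauge group can repair.

Take $\cC(\fe_8,32)$, with $\kappa=62$ and $c=128$, and put $\tau_n:=\sum_\lambda d_\lambda^2\theta_\lambda^n$. Since $8\mid c$, $\tau_1$ is real and $(ST)^3=S^2=1$, where $T=\operatorname{diag}(\theta_\lambda)$. Hence
\[
ST^2S=T^{-1}ST^{-2}ST^{-1},
\]
and the entry at $(\one,\one)$ shows that $\tau_2$ is real. All twists are $62$nd roots of unity. So $\tau_n$ is real if $31\mid n$, and otherwise $\tau_n$ is a Galois conjugate of $\tau_1$ or $\tau_2$ in a cyclotomic field, hence also real. Yet no Chern--Simons category of type $(\fe_8,32)$ has a reflection.

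\end{document}
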